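\documentclass[reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-2}
\newcommand{\p}{\partial}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Veff}{V_{\rm eff}}

\begin{document}

\title{An analytic inflationary plateau from asymptotically safe gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work indicates that an inflaton potential can be generated by the renormalization group flow of an asymptotically safe scalar-tensor theory. We obtain such a potential analytically, from the same flow equations and the same fixed point, by switching on relevant directions that are odd in the scalar field. For a light scalar the flow has an exact travelling-wave solution, which joins the fixed point to the limit of vanishing regulator and needs no boundary data in field space. Its endpoint has an infinite plateau in the Einstein frame and two free parameters. We prove that the trajectory persists in the full nonlinear equations for sufficiently small mass. A benchmark gives $n_s\simeq0.971$ and $r\simeq0.018$ at $54$ e-folds, with $n_s$ within one standard deviation of current CMB data, both with and without DESI. For every monotone regulator shape, the same benchmark obeys $0.968<n_s<0.973$ and $0.017<r<0.020$ in the light-field limit.
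\end{abstract}

\maketitle

\section{Introduction}

An early phase of accelerated expansion explains both the homogeneity of the universe and the origin of its structure \cite{Starobinsky,Guth}. Observations now constrain this phase tightly. Planck, ACT, SPT and BICEP/Keck together give, for the spectral index and the tensor-to-scalar ratio \cite{Balkenhol},
\begin{align}
n_s&=0.9682\pm0.0032, & r&<0.034,\nonumber\\
n_s&=0.9728\pm0.0029, & r&<0.035,
\label{data}
\end{align}
where the second line includes DESI. Many potentials can be designed to fit these numbers. It is much harder to derive one from a theory of quantum gravity.

Asymptotic Safety \cite{Weinberg,Reuter} turns this into a definite problem. Gravity is assumed to be controlled in the ultraviolet (UV) by a non-Gaussian fixed point (NGFP) of the renormalization group (RG). The effective average action $\Gamma_k$ depends on the scale $k$ of a regulator $\cR_k$ through the Wetterich equation \cite{Wetterich},
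\begin{equation}
k\p_k\Gamma_k=\tfrac12{\rm Tr}\big[(\Gamma_k^{(2)}+\cR_k)^{-1}k\p_k\cR_k\big].
\label{FRGE}
\end{equation}
One has to find a solution that tends to the NGFP as $k\to\infty$, and read off the inflaton potential at $k=0$.

Most studies of inflation in this setting instead identify $k$ with a curvature scale \cite{BonannoPlatania,Koch,Ohta}. Others use scaling solutions \cite{Henz}, or follow a few polynomial couplings \cite{EichhornPauly}. The work closest to ours is that of Silva \cite{Silva}, who integrated the scalar-tensor flow of Percacci and Vacca \cite{PV} down to $k=0$. With two tuned parameters he found $n_s\simeq0.965$ and $r\simeq0.005$ at $66$ e-folds. That solution is numerical and covers a finite field range. It also rests on boundary conditions at zero field that are not unique, and its regulator dependence was left open.

Here we construct inflationary trajectories of the same equations analytically, with the same fixed point and the same number of parameters. The assumption of \cite{Silva} that we drop is that the action is even in the field. The trajectories extend to arbitrarily large fields, and we bound the dependence of their predictions on the regulator shape. Their endpoint is a computable deformation of the model of Kallosh, Linde and Roest \cite{KLR14,KLR25}, in which a massive scalar couples linearly to curvature. That model and its agreement with the data are due to those authors. To our knowledge, its derivation from a gravitational fixed point is new.

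Sec.~\ref{sec:model} introduces the flow equations. Sec.~\ref{sec:prelim} simplifies them for a light scalar and explains why we give up parity. Sec.~\ref{sec:solution} solves them, Sec.~\ref{sec:inflation} extracts the observables, and Sec.~\ref{sec:conclusions} concludes. The proofs are in the appendix.

\section{The model}\label{sec:model}

We consider the Euclidean action
\begin{equation}
\Gamma_k=\int d^4x\sqrt g\,\Big(V_k(\varphi)-F_k(\varphi)R+\tfrac12(\p\varphi)^2\Big).
\label{action}
\end{equation}
Our starting point is the flow in Eqs.~(III.48) and (III.49) of \cite{PV}, which is also the one used in \cite{Silva}. It employs the optimized regulator, and neglects the scalar anomalous dimension and the scale derivative of $F$ inside the regulator.

We keep $\varphi$, $F$ and $V$ dimensionful, denote $\p_\varphi$ by a prime, and define
\begin{align}
\tau&=\frac{k^2}{64\pi^2}, & V&=\frac{3k^4}{128\pi^2}+U,\nonumber\\
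a&=\frac{F}{F+3F'^2}, & \zeta&=\frac1{1+aU''/k^2}.
\end{align}
With no further approximation, the two equations become
\begin{align}
\p_\tau F&=\frac{15}4-\frac\zeta3-\zeta^2\Big(\frac{1-a}3+aF''\Big),\label{fullF}\\
\p_\tau U&=-\zeta aU''.\label{fullU}
\end{align}
They are invariant under shifts of $\varphi$ and under
\begin{equation}
U\to U+c_0+c_1\varphi .
\label{affine}
\end{equation}
The NGFP is the solution $U=0$, $F=\frac{41}{12}\tau$, that is,
\begin{equation}
\frac F{k^2}=\frac{41}{768\pi^2},\qquad \frac V{k^4}=\frac3{128\pi^2}.
\label{NGFP}
\end{equation}
We call a trajectory UV complete if $F/k^2$ and $V/k^4$ approach their fixed-point values as $k\to\infty$, uniformly on bounded intervals of $\varphi/k$.

Small perturbations of the NGFP obey $\p_\tau\delta U=-\delta U''$ and $\p_\tau\delta F=-\delta F''+\delta U''/3k^2$. The polynomial solutions with positive critical exponent $\theta$ are
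\begin{align}
\delta F&=1,\ \varphi, & \theta&=2,\,1,\nonumber\\
\delta U&=1,\ \varphi,\ \tfrac12\varphi^2-\tau,\ \tfrac16\varphi^3-\tau\varphi, & \theta&=4,\,3,\,2,\,1.
\end{align}
The last two also induce terms in $\delta F$ that are logarithmic in $k$. We will switch on the coupling $\varphi R$, with coefficient $\beta>0$, and the mass term, with coefficient $m^2>0$. The cubic direction and the marginal directions are left off. Our trajectories accordingly have bounded $F'$ and $U''$ at all scales.

\section{Preliminaries for the analytic solution}\label{sec:prelim}

The observed amplitude of fluctuations will require a very small $m$. We therefore begin with the light-field limit, in which $F$ is kept at order $m^0$ and $U$ at order $m^2$. This amounts to setting $\zeta=1$:
\begin{align}
\p_\tau F&=v-\frac{1-a}3-aF'',\label{lightF}\\
\p_\tau U&=-aU'',\label{lightU}
\end{align}
with $v=41/12$. The omitted terms are restored in Sec.~\ref{sec:solution}. Three properties of this system will guide us.

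First, its form does not depend on the shape of the regulator. Appendix~\ref{app:reg} shows that any non-negative regulator that increases with $k$ leads to \eqref{lightF} and \eqref{lightU}, after a rescaling of $\tau$. Only the constant $v$ changes, and it always satisfies
\begin{equation}
0<\kappa\le\tfrac25,\qquad \kappa\equiv1/v .
\label{kappa}
\end{equation}
The optimized regulator has $\kappa=12/41$. By keeping $\kappa$ general we treat all these regulators at once.

Second, the mass term can be integrated in closed form. For any solution $F$ of \eqref{lightF},
\begin{equation}
U=m^2\Big[\tfrac12\varphi^2-3F+(3v-1)\tau\Big]+c_0+c_1\varphi
\label{mass}
\end{equation}
solves \eqref{lightU}. Indeed, the $\tau$ derivative of the bracket is $-a(1-3F'')$, and its second field derivative is $1-3F''$.

Third, \eqref{mass} tells us which $F$ to look for. The Einstein-frame potential is proportional to $U/F^2$, so it tends to a positive constant precisely when $F$ grows linearly in $|\varphi|$. Appendix~\ref{app:even} shows that an even solution of \eqref{lightF}, with $F'$ and $F''$ uniformly bounded and $F/k^2$ bounded away from zero, cannot depend on the field at all. Within this class an infinite plateau therefore requires odd couplings. The argument does not exclude a nearly flat stretch of finite length, such as the one reported in \cite{Silva}.

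\section{Analytic solution of the RG flow equations}\label{sec:solution}

From now on we use units with $\beta=1$. Near the NGFP we have $F\simeq\varphi+v\tau$, so a shift of $\tau$ can be undone by a shift of $\varphi$. Both shifts are symmetries of \eqref{lightF}. This suggests a travelling wave, much like the translating solutions of mean curvature flow \cite{AW}:
\begin{equation}
F=G(x),\qquad x=\varphi+v\tau .
\label{wave}
\end{equation}
We take $y=G$ as the independent variable and $q(y)=G'$ as the unknown. Since $G''=q\,q_y$, equation \eqref{lightF} reduces to
\begin{equation}
\kappa\,y\,q\,q_y=(1-q)(y+3q^2)-\kappa q^2 .
\label{ode}
\end{equation}

In Appendix~\ref{app:wave} we prove that \eqref{ode} has exactly one solution with a finite positive limit at $y=0$. Thus regularity fixes the profile, and there is no boundary condition to choose. The solution exists for all $y>0$ and is enclosed by two rational functions,
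\begin{equation}
q_3<q<q_{3-\kappa},\qquad
q_A\equiv1-\frac{\kappa}{y+3+\dfrac{\kappa y}{y+A}} .
\label{enclosure}
\end{equation}
The two sides differ by less than $3\times10^{-4}$ everywhere. We also prove
\begin{equation}
\frac\kappa{(y+4)^2}\le G''\le\frac\kappa{(y+2)^2}.
\label{convex}
\end{equation}
Choosing the origin of the field so that $G(0)=0$, and integrating $dx=dy/q$, we obtain
\begin{equation}
\kappa\ln\Big(1+\frac y3\Big)\le x-y\le\kappa\ln\Big(1+\frac y{3-\kappa}\Big).
\label{xy}
\end{equation}

Equations \eqref{wave} and \eqref{mass} solve the light-field flow exactly for $0\le k<\infty$, on the half-line $\varphi>-v\tau$ where $F>0$. The solution is UV complete. In terms of $\varphi/k$, the edge of the half-line recedes to $-\infty$ as $k\to\infty$. At bounded $\varphi/k$, \eqref{xy} and \eqref{mass} give $F=v\tau+O(k)$ and $U=O(k^2)$.

We now return to the full equations \eqref{fullF} and \eqref{fullU}. A naive expansion in $m^2$ is not enough here, because $U''/k^2$ diverges as $k\to0$ however small the mass is. Nevertheless, the light-field solution is accurate down to $k=0$. Let
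\begin{equation}
\mu=\frac{m^2}{64\pi^2}.
\end{equation}
Appendix~\ref{app:mass} proves the following statement.

\emph{For every $0<\delta\le1$ there are constants $\mu_0>0$ and $C$ such that, for $0<\mu\le\mu_0$, equations \eqref{fullF} and \eqref{fullU} have a UV-complete solution on the region $\tau>0$, $\varphi+v\tau\ge\delta(1+\tau)$. It has a limit at $k=0$, which satisfies}
\begin{multline}
\big|\p_\varphi^j(F-G)\big|+\big|\p_\varphi^j(U''/m^2-1+3G'')\big|\\
\le C\mu\ln(1/\mu)
\label{error}
\end{multline}
\emph{for $j=0,1,2$ and all $\varphi\ge\delta$. The left-hand side tends to zero as $\varphi\to\infty$.}

At $k=0$ only the interval $0<\varphi<\delta$ is left out, and inflation does not take place there.

\section{Emergence of the inflationary plateau}\label{sec:inflation}

We evaluate the solution at $k=0$, where $F=G(\varphi)=y$. The two constants in \eqref{affine} allow us to place a vacuum with vanishing cosmological constant at any $\varphi_0>0$. Writing $y_0=G(\varphi_0)$ and $\Delta=\varphi-\varphi_0$, we have $U=m^2u$ with
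\begin{equation}
u=\tfrac12\Delta^2-3\big[G(\varphi)-y_0-G'(\varphi_0)\Delta\big].
\label{u}
\end{equation}
By \eqref{convex}, $0.7\le u''<1$, so this vacuum is the global minimum. The reduced Planck mass is given by $M_P^2=2y_0$. Once $M_P$ is measured, two parameters remain: $y_0$ determines the shape of the potential and $m$ its height.

The metric $g^E_{\mu\nu}=(y/y_0)g_{\mu\nu}$ brings \eqref{action} to the Einstein frame. The potential and the canonical field $\sigma$ are
\begin{equation}
\Veff=\frac{m^2y_0^2\,u}{y^2},\qquad
\Big(\frac{d\sigma}{d\ln y}\Big)^2=\frac{M_P^2}2K,
\end{equation}
where $K=3+y/q^2$. Since $K\ge3$, the half-line $y>0$ covers the whole $\sigma$ axis, and the edge $F=0$ is infinitely far away. From \eqref{xy},
\begin{equation}
\lim_{\sigma\to\infty}\Veff=\tfrac12m^2y_0^2 .
\label{plateau}
\end{equation}
This is the announced plateau. The limit \eqref{plateau} also holds exactly for the finite-mass solution, because there too $F'\to1$ and $U''\to m^2$.

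Two limits are familiar. Formally setting $\kappa=0$ gives $F=\frac12M_P^2(1+\xi\Delta/M_P)$ and $U=\frac12m^2\Delta^2$, with $\xi=\sqrt{2/y_0}$. This is the model of \cite{KLR25}. Taking $y_0\to0$ at fixed $y/y_0$ gives $K\to3$ and $\Veff\propto(1-y_0/y)^2$, which is the Starobinsky potential \cite{Starobinsky}.

To compute observables, define
\begin{gather}
L=\frac{d\ln\Veff}{d\ln y}=\frac{yu'}{qu}-2,\nonumber\\
\gamma=\frac{yG''}{q^2},\qquad \nu=\frac{2uu''}{u'^2}-1 .
\end{gather}
At leading order in slow roll, $r=16\epsilon$ and
\begin{equation}
\epsilon=\frac{L^2}K,\quad
A_s=\frac{m^2u}{96\pi^2\epsilon y^2},\quad
N=\int_{y_e}^{y}\frac{K}{2L}\frac{dy}{y},
\label{slowroll}
\end{equation}
where inflation ends at $\epsilon(y_e)=1$. Differentiation gives $2yL_y=-(L+2)[L+2\gamma-(L+2)\nu]$ and $yK_y=(K-3)(1-2\gamma)$. The relation $n_s-1=-2\epsilon+d\ln\epsilon/dN$ then becomes
\begin{multline}
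1-n_s=\frac2K\Big\{L^2+(L+2)\big[L+2\gamma-(L+2)\nu\big]\\
+L\,(1-3/K)(1-2\gamma)\Big\}.
\label{ns}
\end{multline}
Every quantity here is controlled by \eqref{enclosure} and \eqref{convex}, so the observables can be evaluated by hand.

As a benchmark we take $y_0=8$, corresponding to $\xi=1/2$, and horizon exit at $y=64$. For the optimized regulator, Appendix~\ref{app:obs} gives
\begin{equation}
n_s\simeq0.9709,\qquad r\simeq0.0180,\qquad N\simeq54 .
\label{benchmark}
\end{equation}
This value of $n_s$ is $0.8$ standard deviations above the first line of \eqref{data} and $0.7$ below the second, and $r$ respects both bounds. For comparison, the value $0.965$ of \cite{Silva} is $2.7$ standard deviations below the second line. It was also obtained at $N\simeq66$, above the reference range of $47$ to $57$ used in \cite{Balkenhol}.

Matching $A_s=2.1\times10^{-9}$ \cite{Planck} fixes $m\simeq1.9\times10^{-5}M_P$, or $\mu\simeq9\times10^{-12}$. The observables depend smoothly on the functions bounded in \eqref{error}. Their finite-mass corrections are thus governed by $\mu\ln(1/\mu)\simeq2\times10^{-10}$.

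Changing the regulator has little effect. With $y_0$ and the exit point unchanged, Appendix~\ref{app:obs} proves that for every $\kappa$ in the range \eqref{kappa}
\begin{gather}
0.968<n_s<0.973,\qquad 0.017<r<0.020,\nonumber\\
50<N<59 .
\label{allreg}
\end{gather}
It also shows that $\Veff$ increases monotonically from the vacuum up to at least $y=10^9$. Further out, the logarithm in \eqref{xy} produces a very shallow maximum before the limit \eqref{plateau} is approached. Any classical slow-roll history that starts at $64\le y\le10^9$ therefore ends with the same observable e-folds. No identification of $k$ with a physical scale has been used.

\section{Conclusions and outlook}\label{sec:conclusions}

We have constructed RG trajectories that connect the NGFP of the scalar-tensor model \eqref{action} to an effective action with an infinite inflationary plateau. In the light-field limit they are given by the travelling wave \eqref{wave} and the identity \eqref{mass}. At small finite mass they persist with the error bound \eqref{error}. The benchmark \eqref{benchmark} agrees with current data, and by \eqref{allreg} this agreement survives any admissible change of the regulator shape. Its tensor signal is well above the sensitivity of order $10^{-3}$ targeted by upcoming experiments \cite{Balkenhol}.

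These results have limits. The fixed point allows our trajectories but does not single them out: $y_0$ and $m$ are free, and the cubic and marginal couplings were set to zero. The finite-mass statement is an existence result for the optimized regulator. We have not evaluated its constants, so applying it at $\mu\simeq10^{-11}$ assumes that this value lies below $\mu_0$. Finally, we work in the Euclidean truncation, gauge and metric parametrization of \cite{PV}. The natural next step is to vary these choices and to include a running kinetic term and curvature-squared operators.

\section{Appendix}

\subsection{Arbitrary regulator}\label{app:reg}

Let $\cR_k(z)\ge0$ be $k^2$ times a function of $z/k^2$, with $z=-\nabla^2$ and $\dot\cR\equiv k\p_k\cR_k\ge0$. As in \cite{PV}, we replace $z$ by $P=z+\cR_k$ in the Hessian, Eq.~(III.44) of that paper, and in the ghost operators. The scalar mode of the metric cancels against the scalar ghost, which leaves
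\begin{multline}
k\p_k\Gamma_k=\tfrac12{\rm Tr}_{2}\frac{\dot\cR}{P+R/6}-\tfrac12{\rm Tr}_{1}\frac{\dot\cR}{P-R/4}\\
+\tfrac12{\rm Tr}_0\frac{\dot\cR}{P+aV''-R\,[aF''+(1-a)/3]} .
\end{multline}
The traces run over transverse traceless tensors, transverse vectors and scalars. On the four-sphere, to first order in $R$, the trace of a function $f(z)$ per unit volume is \cite{CPR}
\begin{equation}
\frac1{16\pi^2}\int_0^\infty(\alpha_0z+\alpha_1R)f(z)\,dz ,
\end{equation}
with $(\alpha_0,\alpha_1)=(5,-\frac56)$, $(3,\frac14)$ and $(1,\frac16)$, respectively. Define
\begin{equation}
b_1k^2=\int_0^\infty\frac{\dot\cR}P\,dz,\qquad
b_2k^2=\int_0^\infty\frac{z\dot\cR}{P^2}\,dz ,
\end{equation}
which we assume finite and nonzero. Let $U$ be $V$ minus its fixed-point term proportional to $k^4$. In the light-field limit,
\begin{align}
\frac{32\pi^2}{k^2}k\p_kF&=\frac{11b_1+19b_2}{12}-b_2\Big(\frac{1-a}3+aF''\Big),\nonumber\\
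\frac{32\pi^2}{k^2}k\p_kU&=-b_2\,aU'' .
\end{align}
With $\tau=b_2k^2/64\pi^2$ these are \eqref{lightF} and \eqref{lightU}, where
\begin{equation}
v=\frac{19}{12}+\frac{11}{12}\frac{b_1}{b_2}.
\end{equation}
Since $z\le P$, we have $b_2\le b_1$ and hence $v\ge5/2$. The optimized regulator has $b_1=2$ and $b_2=1$, which reproduces $v=41/12$.

\subsection{Even trajectories}\label{app:even}

Let $F$ be an even solution of \eqref{lightF} for all real $\varphi$ and $\tau>0$. Suppose that $F'$ and $F''$ are uniformly bounded and that $F\ge c\tau$ with $c>0$. Then $p=F'$ obeys
\begin{equation}
-\p_\tau p=p''+\big[(1-a)(\tfrac13-F'')\big]' ,
\end{equation}
and the bracket is bounded by $Cp^2/\tau$.

Apply Duhamel's formula between a large scale $\tau_1$ and $\tau$. The free heat evolution of the bounded odd function $p(\tau_1,\cdot)$ is $O(|\varphi|/\sqrt{\tau_1-\tau})$, so it drops out as $\tau_1\to\infty$. Therefore
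\begin{equation}
\|p(\tau)\|_\infty\le C\int_\tau^\infty\frac{\|p(t)\|_\infty^2}{t\sqrt{t-\tau}}\,dt .
\label{duhamel}
\end{equation}
For the bounded function $\Pi(\tau)=\sup_{t\ge\tau}\|p(t)\|_\infty$ this gives $\Pi\le\pi C\,\Pi^2/\sqrt\tau$, so $\Pi$ vanishes at large $\tau$. If $\Pi$ vanishes above some $\tau_2>0$, then \eqref{duhamel} gives $\Pi\le2C\sqrt{\tau_2-\tau}\,\Pi^2/\tau$ for $\tau<\tau_2$. It therefore also vanishes slightly below $\tau_2$. Hence $F'\equiv0$.

\subsection{Profile of the travelling wave}\label{app:wave}

Suppose a solution of \eqref{ode} has a finite positive limit at $y=0$. The right-hand side must vanish there, since otherwise $q$ would diverge logarithmically. Thus $q(0)=1-\kappa/3$. Solutions are orbits of the planar system
\begin{equation}
\dot y=\kappa yq,\qquad \dot q=(1-q)(y+3q^2)-\kappa q^2 .
\end{equation}
The point $(0,q(0))$ is a saddle, with eigenvalues $\kappa q(0)$ and $-3q(0)^2$, and its stable direction is the $q$ axis. Its unstable manifold is a smooth graph over $y$. This graph is the unique solution with the required limit.

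Write \eqref{ode} as $yq_y=H(y,q)$. Let $e=\kappa y/(y+A)$ and $h_A=1-q_A=\kappa/(y+3+e)$. The defect $S_A=H(y,q_A)-y\,\p_yq_A$ satisfies
\begin{align}
\kappa q_AS_A&=h_A\big[y\,h_A(1-q_Ae_y)-q_A^2e\big]\nonumber\\
&=\frac{y\,h_A^2}{y+A}\big[(y+3)h_A-(3-A)\big].
\end{align}
Since $0<(y+3)h_A<\kappa$ for $y>0$, the defect is positive for $A=3$ and negative for $A=3-\kappa$.

The difference $D=q-q_A$ vanishes at $y=0$. It obeys $yD_y=\eta(y)D+S_A$, where $\eta$ is continuous and $\eta(0)=-3q(0)/\kappa<0$. Hence
\begin{equation}
D(y)=\int_0^y\frac{dt}t\,S_A(t)\exp\int_t^y\frac{\eta(t')}{t'}\,dt'
\end{equation}
has the sign of $S_A$. This proves \eqref{enclosure}. It also keeps $q$ between $1-\kappa/3$ and $1$, so the solution continues to all $y$.

At each $y>0$ we may now write $q=q_A$ for some $A$ between $3-\kappa$ and $3$. Substituting into \eqref{ode} gives
\begin{equation}
G''=\frac{\kappa}{(y+3+e)^2}\Big[1+q\Big(1-\frac{y+3+e-\kappa}{y+A}\Big)\Big].
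\end{equation}
Put $s=y+3$. The numerator and denominator of the last fraction both lie in $[s-\kappa,s]$, so
\begin{equation}
\frac{\kappa\,(s-2\kappa)}{(s+\kappa)^2(s-\kappa)}\le G''\le\frac\kappa{s(s-\kappa)} .
\end{equation}
The upper bound in \eqref{convex} follows at once. The lower bound follows because, for $\kappa\le2/5$ and $s\ge3$,
\begin{multline}
(s+1)^2(s-2\kappa)-(s+\kappa)^2(s-\kappa)\\ \ge0.8s^2-0.6s-0.8>0 .
\end{multline}

\subsection{Finite mass}\label{app:mass}

We correct the light-field solution slightly, show that it nearly solves the full equations, and control the remainder by an energy estimate. Here $v=41/12$ and $\mu\le1/2$. Constants may depend on $\delta$, but not on $\mu$ or $\tau$.

\emph{The system.} Set $\psi=U'/m^2$, $w=a\psi'$ and
\begin{equation}
\rho=\frac\tau{\tau+\mu},\quad \omega=\frac1{1+\tau},\quad E=\rho+(1-\rho)w .
\end{equation}
Then $\zeta=\rho/E$ and $1-\rho\le\omega$. Differentiating \eqref{fullU} gives $\p_\tau\psi=-\zeta^2w'$. Thus $Z=(F,\psi/2)$ obeys
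\begin{equation}
-\p_\tau Z=\rho^2MZ''+B,
\label{system}
\end{equation}
where $M$ and $B$ depend on $Z$ only through $F$, $F'$ and $\psi'$:
\begin{align}
M&=\frac a{E^2}\begin{pmatrix}1&0\\ -\dfrac{3F'\psi'}{F+3F'^2}&1\end{pmatrix},\nonumber\\
B&=\Big(-\frac{15}4+\frac\zeta3+\frac{\zeta^2(1-a)}3,\ \frac{\zeta^2}2\psi'F'\,\p_Fa\Big).
\end{align}

\emph{Approximate solution.} Redefine $x=\varphi+v\tau+\frac\mu3\ln(1+\tau/\mu)$, so that $\p_\tau x=v+(1-\rho)/3$. Take $\bar F=G(x)$ and $\bar\psi=\varphi-3G'(x)$, and let $h=1-G'$. The profile equation reads
\begin{equation}
vh=\tfrac13(1-\bar a)-\bar ah' .
\label{heq}
\end{equation}
It gives $\bar w=1-3vh$. Together with \eqref{enclosure}, it also shows inductively that $h$ and all its derivatives are $O(1/x)$ for $x\ge\delta/2$. The residual $J=\p_\tau\bar Z+\rho^2\bar M\bar Z''+\bar B$ is
\begin{gather}
J=\Big(\tfrac13(\bar\zeta-\rho)-h\Theta,\ \tfrac32h'\Theta\Big),\nonumber\\
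\Theta=v(1-\bar\zeta^2)+\tfrac13(1-\rho).
\end{gather}
Here $\bar\zeta-\rho=3v\rho(1-\rho)h/\bar E$ and $1-\bar\zeta=(1-\rho)\bar w/\bar E$. Hence $J$ and its field derivatives are $O((1-\rho)/x)$.

Let $0\le\chi\le1$ be a smooth function of $x/[\delta(1+\tau)]$ that equals $0$ below $1/2$ and $1$ above $1$. With $\|\cdot\|$ the Sobolev norm of $H^4(\mathbb R)$,
\begin{equation}
\|\chi J\|\le\frac{C\mu}{(\tau+\mu)\sqrt{1+\tau}} .
\label{residual}
\end{equation}

\emph{Equation for the remainder.} Let $X=Z-\bar Z$, and suppose $|X|+|X'|$ is below a small fixed constant. On the support of $\chi$ we then have $F\ge c(1+\tau)$, $F'\ge0.85$ and $0.7\le\psi'\le1.05$. Both $a$ and $E$ are bounded above and away from zero. The off-diagonal entry of the matrix in $M$ is at most $\psi'/F'<1.25$ in modulus, so the symmetric part of $M$ is uniformly positive.

On the same region, $1-a$ and $1-E$ are $O(\omega)$, and $\p_Fa=O(\omega^2)$. It follows that $M-\mathbf 1$ and its derivatives in $(F,F',\psi')$ are $O(\omega)$, while the derivatives of $B$ are $O(\rho\omega)$. Any derivative of $M$ or $B$ that involves $\p_F$ is $O(\omega^2)$. By the fundamental theorem of calculus, \eqref{system} is therefore equivalent, wherever $\chi=1$, to
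\begin{multline}
-\p_\tau X=\rho^2(\mathbf 1+\omega\chi A_1)X''+\rho\omega\chi A_2X'\\
+\omega^2\chi A_3X+\chi J .
\label{remainder}
\end{multline}
The matrices $A_i$ are bounded, together with their derivatives in $(\varphi,X,X')$, and $A_3$ can be chosen independent of $X'$. We solve \eqref{remainder} on the whole line. Its leading matrix $(1-\chi)\mathbf 1+\chi M$ is still uniformly positive.

\emph{Energy estimate.} Assume that $\|X\|$ is small. Then $X$ and its first three derivatives are uniformly small. Differentiate \eqref{remainder} $j\le4$ times and pair the result with $\p^jX$. For $j\ge1$, integrate the leading term by parts once. In each remaining Leibniz product, at most one factor carries more than three derivatives of $X$. Estimating the highest-order factor in $L^2$ and the others in $L^\infty$ gives
\begin{gather}
\|[\p^{j-1},\chi A_1]X''\|_{L^2}\le C\|X\|,\nonumber\\
\|\chi A_2X'\|\le C\|X'\|,\qquad\|\chi A_3X\|\le C\|X\| .
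\end{gather}
For $j=0$, the $A_1$ term is directly bounded by $C\rho^2\omega\|X\|\|X'\|$. Summing over $j$,
\begin{align}
-\tfrac12\p_\tau\|X\|^2&\le-c\rho^2\|X'\|^2+C\rho\omega\|X'\|\|X\|\nonumber\\
&\quad+C\omega^2\|X\|^2+\|\chi J\|\|X\|\nonumber\\
&\le C_1\omega^2\|X\|^2+\|\chi J\|\|X\| .
\end{align}
The last step completes the square in $\rho\|X'\|$. This is why the loss of diffusion as $\rho\to0$ does no harm. Since $\int_0^\infty\omega^2d\tau=1$, a solution with $X(\tau_1)=0$ obeys, for $\tau\le\tau_1$,
\begin{align}
\|X(\tau)\|&\le e^{C_1}\int_\tau^\infty\|\chi J\|\,dt\nonumber\\
&\le C\mu\min\{\ln(1/\mu),\,\tau^{-1/2}\}.
\label{bound}
\end{align}

\emph{Existence.} Away from $\tau=0$, the system \eqref{remainder} is strongly parabolic towards decreasing $\tau$. Standard local theory \cite{Taylor} gives an $H^4$ solution with $X(\tau_1)=0$, which continues as long as its norm stays small. For small $\mu$, \eqref{bound} guarantees this on all of $(0,\tau_1]$, uniformly in $\tau_1$. The equation also bounds $\p_\tau X$ in $H^2$. By the Arzel\`a--Ascoli theorem, a sequence of these solutions with $\tau_1\to\infty$ converges locally uniformly, together with two field derivatives. The limit solves \eqref{remainder} for all $\tau>0$ and obeys \eqref{bound}.

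The bound on $\p_\tau X$ gives a limit at $\tau=0$, which obeys \eqref{bound} as well. Sobolev embedding then yields \eqref{error} and the decay at large $\varphi$. Note that $\chi=1$ on the region stated in Sec.~\ref{sec:solution}.

It remains to recover $U$. We integrate \eqref{fullU} in $\tau$ along the line $\varphi=1$, and then integrate $U'=m^2\psi$ in $\varphi$. The result solves \eqref{fullU} on the whole region. Since $\zeta w$ and $\psi-\varphi$ are bounded, $U=O(k^2)$ at bounded $\varphi/k$. There we also have $F=v\tau+O(k)$, so the solution is UV complete.

\subsection{Bounds on the observables}\label{app:obs}

Let $h=1-q$, $h_0=h(y_0)$ and $\lambda=\int_{\varphi_0}^\varphi h\,d\varphi$, so that $\Delta=y-y_0+\lambda$. From \eqref{u},
\begin{equation}
u'=\Delta-3(h_0-h),\qquad 2u=\Delta^2-6(h_0\Delta-\lambda).
\end{equation}
Defining $\vartheta$ by $u'\Delta=2u(1+\vartheta)$, we obtain the exact relations
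\begin{gather}
2u\vartheta=3(h_0+h)\Delta-6\lambda,\nonumber\\
L=\frac{2T}\Delta,\qquad T=y_0+\frac{yh}q-\lambda+\frac{y\vartheta}q .
\label{LT}
\end{gather}
Now take $y_0=8$, $y>8$ and $\kappa\le0.4$. By \eqref{enclosure}, $h/\kappa$ lies between $1/(y+3.4)$ and $1/(y+3)$, and $h/(\kappa q)$ lies between $1/(y+3)$ and $1/(y+2.6)$. Hence
\begin{equation}
\ln\frac{y+3}{11}\le\frac\lambda\kappa\le\ln\frac{y+2.6}{10.6}.
\end{equation}
Moreover, \eqref{convex} gives $0.988\,\Delta^2\le2u\le\Delta^2$.

\emph{Horizon exit.} At $y=64$ these bounds give, in turn,
\begin{align}
\lambda/\kappa&\in[1.806,1.838], & \Delta&\in[56,56.74],\nonumber\\
yh/(\kappa q)&\in[0.955,0.961], & y\vartheta/(\kappa q)&\in[0.12,0.16],\nonumber\\
L&\in[0.271,0.286], & K&\in[67,67.8].
\end{align}
From \eqref{convex} we have $0\le\gamma\le0.006$. From $1+\nu=u''\Delta/[(1+\vartheta)u']$ we have $|\nu|\le0.0017$. Inserting these intervals in \eqref{slowroll} and \eqref{ns} yields $0.0173<r<0.0196$ and $0.0275<1-n_s<0.0313$.

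\emph{Number of e-folds.} Since $h$ decreases, $h\Delta\le\lambda\le h_0\Delta$, and so $|2u\vartheta|\le3(h_0-h)\Delta$. Integrating \eqref{convex} with $q\ge0.963$ gives $h_0-h\le\kappa\Delta/[9.63\,(y+2)]$. Thus $|y\vartheta/q|\le0.33\kappa$, and
\begin{align}
\frac{T-8}\kappa&\ge\frac y{y+3}-\ln\frac{y+2.6}{10.6}-0.33,\nonumber\\
\frac{T-8}\kappa&\le\frac y{y+2.6}-\ln\frac{y+3}{11}+0.33 .
\end{align}
Both right-hand sides decrease with $y$. Therefore $T>7.51$ for $y\le64$, and $T<8.32$ for $y\ge13$. Also $T>0$ for $y\le10^9$, which is the monotonicity of $\Veff$ claimed in Sec.~\ref{sec:inflation}.

For $y\le64$ we have $y+3\le K\le y+3.8$ and $y-8\le\Delta\le y-7.26$. It follows that $\epsilon(11)>1$ and that $\epsilon<1$ on $[13,64]$, so $11<y_e<13$. Then
\begin{align}
N&>\int_{13}^{64}\frac{(y+3)(y-8)}{4\times8.32\,y}\,dy>50,\nonumber\\
N&<\int_{11}^{64}\frac{(y+3.8)(y-7.26)}{4\times7.51\,y}\,dy<59 .
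\end{align}
This completes the proof of \eqref{allreg}.

\emph{Optimized regulator.} For $\kappa=12/41$ and $y=64$, the enclosure \eqref{enclosure} gives $h_0=0.0261$, $h=0.00435$ and $\lambda=0.530\pm0.001$. Then $u\simeq1595$, $L\simeq0.2756$, $K\simeq67.56$, $\gamma\simeq0.0042$ and $\nu\simeq0.0003$. These give the values of $n_s$ and $r$ in \eqref{benchmark}, and $A_s\simeq0.366\,m^2$ in our units, where $M_P=4$. Inflation ends at $y_e\simeq12$. The integrand $K/(2Ly)$ equals $0.162$, $1.049$ and $1.915$ at $y=12$, $38$ and $64$, and Simpson's rule gives the estimate $N\simeq54$.

\end{document}
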